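\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}

\title[K\"onig duality for infinite hypergraphs]{K\"onig duality for infinite hypergraphs: a counterexample to a conjecture of Gollin and Heuer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    A hypergraph has the K\"onig property if it has a matching and a cover consisting of exactly one vertex from each edge of that matching.
    Gollin and Heuer conjectured that a hypergraph with finite edges has this property whenever cofinally many of its finite subhypergraphs do.
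    We disprove this with a countable hypergraph of rank~$3$ whose finite induced subhypergraphs all have the max-flow min-cut property.
    We also show that a related problem of Aharoni has a positive answer for totally balanced hypergraphs of any cardinality, and that its weighted version fails for totally unimodular hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The main result}
Let $H=(V,E)$ be a hypergraph.
Throughout, edges are non-empty finite sets, while $V$ and~$E$ may be infinite.
We call
\begin{itemize}
    \item a set $M\subseteq E$ a \emph{matching} if its edges are pairwise disjoint,
    \item a set $A\subseteq V$ a \emph{cover} if it meets every edge, and
    \item $(M,A)$ an \emph{optimal pair} if $M$ is a matching and $A$ is a cover consisting of exactly one vertex from each edge of~$M$.
\end{itemize}
If an optimal pair exists, then $H$ has the \emph{K\"onig property}.
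For finite~$H$ this says that a largest matching and a smallest cover have the same size.
Does the K\"onig property pass from the finite parts of a hypergraph to the whole?

Two central theorems of infinite matching theory are instances of such a transfer.
Aharoni~\cite{Ah84} proved that every bipartite graph has the K\"onig property.
Aharoni and Berger~\cite{AB} proved the same for the hypergraph of paths between two vertex sets of a digraph, which is the infinite version of Menger's theorem.
Aharoni~\cite[Problem~6.7]{Ah91} asked whether a hypergraph has the K\"onig property as soon as all its finite subhypergraphs do.

Gollin and Heuer~\cite{GH} returned to this problem in their work on the infinite Lucchesi--Younger conjecture, which asserts the K\"onig property for the finite dicuts of a weakly connected digraph.
An arbitrary finite set of paths, or of dicuts, need not have the K\"onig property.
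They therefore proposed the following form of the problem, which contains both the Aharoni--Berger theorem and the infinite Lucchesi--Younger conjecture.

\begin{conj}[Gollin and Heuer~\cite{GH}]\label{conj:GH}
    Let $H=(V,E)$ be a hypergraph with finite edges.
    If every finite $F\subseteq E$ is contained in a finite $F'\subseteq E$ such that $(\bigcup F',F')$ has the K\"onig property, then $H$ has the K\"onig property.
\end{conj}

Paths and dicuts satisfy a much stronger hypothesis.
For $Y\subseteq V$, the \emph{induced} subhypergraph $H[Y]$ has vertex set~$Y$ and contains all edges of~$H$ that lie inside~$Y$.
A finite hypergraph is \emph{Mengerian}, or has the max-flow min-cut property, if the min-max equality between packing and covering holds for all non-negative integer capacities on its vertices.
By the theorems of Menger and of Lucchesi and Younger~\cite{LY}, all finite induced subhypergraphs are Mengerian in both examples.

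We show that Conjecture~\ref{conj:GH} is false even under this hypothesis.
A matching~$M$ is \emph{strongly maximal} if $|M'\setminus M|\leq|M\setminus M'|$ for every matching~$M'$, and a hypergraph is \emph{linear} if any two edges share at most one vertex.
Fractional optimal pairs are defined by complementary slackness in Section~\ref{sec:basics}.

\begin{thm}\label{thm:main}
    There is a countable linear hypergraph~$H$ with edges of size at most~$3$ such that every finite induced subhypergraph of~$H$ is Mengerian, but $H$ does not have the K\"onig property.
    In fact, $H$ has neither a strongly maximal matching nor a fractional optimal pair.
\end{thm}

To see that $H$ satisfies the hypothesis of the conjecture, let $F'$ be the edge set of $H[\bigcup F]$.
The theorem also answers Aharoni's problem negatively if `subhypergraph' is read as `induced subhypergraph'.

Hypergraphs without strongly maximal matchings were known before.
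Ahlswede and Khachatrian~\cite{AK} gave one with finite edges of unbounded size, and Hollom and Randall Shaw~\cite{HRS} gave a $3$-uniform one.
What is new in Theorem~\ref{thm:main} is that this can happen while the finite min-max theorem holds everywhere.
The construction also rules out repairing the conjecture by any Borel characterisation.

\begin{cor}\label{cor:analytic}
    Among the hypergraphs on~$\N$ with edges of size at most~$3$ whose finite induced subhypergraphs are Mengerian, those with the K\"onig property form a complete analytic set.
\end{cor}

We do not settle Aharoni's problem in the reading where \emph{every} finite set of edges is assumed to have the K\"onig property, but we obtain one result in each direction.
A finite hypergraph is \emph{arboreal} if there is a tree on its vertex set in which each of its edges induces a subtree.
Arboreal hypergraphs have the K\"onig property, and they include the totally balanced ones, see~\cite{Berge}.

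\begin{thm}\label{thm:arboreal}
    Let $H$ be a hypergraph of any cardinality in which every finite set of edges forms an arboreal hypergraph.
    Then $H$ has the K\"onig property.
\end{thm}

Given positive edge weights~$g$, a matching~$M$ is \emph{strongly $g$-maximal} if $g(M'\setminus M)\leq g(M\setminus M')$ for every matching~$M'$ that differs from~$M$ in finitely many edges.
In graphs such matchings exist whenever $g$ takes finitely many rational values, by a theorem of Aharoni, Berger, Georgakopoulos and Spr\"ussel~\cite{ABGS}.

\begin{thm}\label{thm:weighted}
    There is a countable hypergraph with edges of size at most~$3$, a totally unimodular incidence matrix and edge weights~$g$ in $\{1,2\}$ that has no strongly $g$-maximal matching.
\end{thm}

\subsection{Open questions}
The hypergraph in Theorem~\ref{thm:weighted} consists of directed paths in an oriented tree.
This makes the following case of Aharoni's problem a natural next step.

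\begin{quest}
    Does every hypergraph with a totally unimodular incidence matrix have the K\"onig property?
    Is this at least true for the arc sets of any family of finite directed paths in an oriented tree?
\end{quest}

Our results leave the infinite Lucchesi--Younger conjecture open.
They show that a proof must use more about dicuts than the capacitated finite min-max theorem for their hypergraph.

Finally, since our counterexample is countable, a transfer principle may still hold one cardinal higher.

\begin{quest}
    Does a hypergraph have the K\"onig property if all its countable induced subhypergraphs do?
\end{quest}

\subsection{Structure of this paper}
Section~\ref{sec:basics} collects definitions and standard facts.
In Section~\ref{sec:prep} we describe the construction and analyse its finite parts and its matchings.
Theorem~\ref{thm:main}, Corollary~\ref{cor:analytic} and Theorem~\ref{thm:weighted} are deduced in Section~\ref{sec:main}.
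Section~\ref{sec:positive} contains the proof of Theorem~\ref{thm:arboreal}.

\subsection{Sketch of the proof}
Our proofs can be compared with that of the base partition theorem of Erde, Gollin, Jo\'o, Knappe and Pitz~\cite{EGJKP}, although we use none of their results.
They trap the desired object between growing and shrinking sets, and complete one finite task at a time while keeping these sets \emph{feasible}.
The finiteness of circuits or cocircuits takes care of the limit.
The substance of their proof is that a feasible state can always be extended to deal with the next task.

For the K\"onig property, given a cover~$A$, the tasks are to match the vertices of~$A$.
We prescribe the tree of partial solutions.
For a rooted forest~$T$ we build a hypergraph $H(T)$ with a cover consisting of vertices~$p_n$ for $n\in\N$ and~$c_t$ for $t\in T$.
A matching that contains all the~$c_t$ can complete the tasks $p_0,\dots,p_n$ only by following a path in~$T$ from a root to level~$n$.
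If $T$ has arbitrarily long such paths but no infinite one, then any finite number of tasks can be completed, yet every recursion gets stuck.

Two things remain to be checked.
First, no other cover may do better.
For this we show that a matching pays a price whenever it abandons one path for another, and that this price can be recovered by switching to a longer path.
An impossible infinite descent also underlies Hollom's counterexample to the Aharoni--Korman conjecture~\cite{Hollom}.
Second, the finite parts must be Mengerian.
Here a change of variables turns the covering problem into a totally unimodular system.

In Section~\ref{sec:positive} we shrink a feasible set of candidates for the cover until each remaining task can be completed, and then complete the tasks recursively.

\section{Infinite Hypergraphs}\label{sec:basics}

We let $\N=\{0,1,\dots\}$, and for a real function~$z$ we write $z(X)=\sum_{v\in X}z(v)$.

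Let $H=(V,E)$ be finite and let $w\colon V\to\N$.
A \emph{$w$-packing} is a family of edges, with repetitions allowed, that uses each vertex~$v$ at most $w(v)$ times.
Its size is at most $w(A)$ for every cover~$A$.
The hypergraph is Mengerian if for every~$w$ equality holds for some $w$-packing and some cover.
Taking $w\equiv1$, or extending capacities by zero, gives the following.

\begin{fact}\label{fact:induced}
    A finite Mengerian hypergraph has the K\"onig property, and its induced subhypergraphs are Mengerian.
\end{fact}

Now let $H$ be arbitrary.
A \emph{fractional matching} is a function $\lambda\colon E\to[0,1]$ whose \emph{load} $\ell_\lambda(v)=\sum_{e\ni v}\lambda(e)$ is at most~$1$ at every vertex.
A \emph{fractional cover} is a function $z\colon V\to[0,1]$ with $z(e)\geq1$ for every edge~$e$.
They form a \emph{fractional optimal pair} if
\[
    \lambda(e)>0\ \Rightarrow\ z(e)=1
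    \qquad\text{and}\qquad
    z(v)>0\ \Rightarrow\ \ell_\lambda(v)=1.
\]
We identify sets with their characteristic functions, so every optimal pair is a fractional optimal pair.

A fractional matching~$\lambda'$ \emph{improves}~$\lambda$ if $\sum_{e\in E}(\lambda'(e)-\lambda(e))$ converges absolutely and is positive.
A matching that is improved by another matching is not strongly maximal.

\begin{fact}\label{fact:slack}
    If the edges of~$H$ have bounded size and $(\lambda,z)$ is a fractional optimal pair, then no fractional matching improves~$\lambda$.
\end{fact}

\begin{proof}
    Let $\lambda'$ be a fractional matching for which $\delta=\lambda'-\lambda$ is absolutely summable.
    We have $z(e)\geq 1$ for all~$e$, with equality whenever $\delta(e)<0$.
    Hence
    \[
        \sum_{e\in E}\delta(e)\leq\sum_{e\in E}\delta(e)z(e)
        =\sum_{v\in V}z(v)\bigl(\ell_{\lambda'}(v)-\ell_\lambda(v)\bigr)\leq0.
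    \]
    The rearrangement is valid because $z$ and the edge sizes are bounded.
\end{proof}

A matrix is \emph{totally unimodular} if all its finite square submatrices have determinant $0$ or~$\pm1$.
The next two facts can be found in~\cite[Chapter~19]{Schrijver}.

\begin{fact}\label{fact:TU}
    The following finite matrices are totally unimodular:
    \begin{enumerate}[label=(\roman*)]
        \item\label{TU1} a $\{0,\pm1\}$-matrix with at most one~$1$ and at most one~$-1$ in each row;
        \item\label{TU2} a matrix obtained from a totally unimodular one by appending a unit vector as a row or as a column;
        \item\label{TU3} the incidence matrix between a family of directed paths in an oriented tree and the arcs of that tree.
    \end{enumerate}
\end{fact}

\begin{fact}[Hoffman and Kruskal]\label{fact:HK}
    Let $Q$ be a finite totally unimodular matrix and let $d$ and~$w$ be integral vectors.
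    If the optima in
    \[
        \min\{wz\colon Qz\geq d\}=\max\{\pi d\colon \pi\geq0,\ \pi Q=w\}
    \]
    are finite, then both are attained by integral vectors.
\end{fact}

\section{Preparatory Lemmas}\label{sec:prep}

\subsection{The construction}
By a \emph{rooted forest} we mean a set~$T$ partitioned into non-empty \emph{levels} $T_0,T_1,\dots$, in which every $t\in T_{n+1}$ has a \emph{parent} $t^-\in T_n$.
We then call $t$ a \emph{child} of~$t^-$.
There may be finitely or infinitely many levels.
A \emph{branch} is an infinite sequence $(t_n\colon n\in\N)$ with $t_n\in T_n$ and $t_{n+1}^-=t_n$ for all~$n$.

The hypergraph $H(T)$ has two vertices $p_n,q_n$ for each level~$T_n$, and three vertices $a_t,b_t,c_t$ for each $t\in T$.
For each $t\in T_n$ it has the three edges
\[
    x_t=\{a_{t^-},\,p_n,\,b_t\},\qquad
    y_t=\{q_n,\,c_t\},\qquad
    h_t=\{a_t,\,b_t,\,c_t\},
\]
where $a_{t^-}$ is omitted if $n=0$.

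The edges~$h_t$ are pairwise disjoint.
The other edges meeting~$h_t$ are $x_t$, $y_t$ and the edges~$x_s$ for the children~$s$ of~$t$.
If no node has more than one child, then $H(T)$ is linear.

\subsection{Finite subhypergraphs}

\begin{lemma}\label{lem:mengerian}
    For every rooted forest~$T$, every finite induced subhypergraph of $H(T)$ is Mengerian.
\end{lemma}

\begin{proof}
    A finite set~$Y$ of vertices lies in $H(S)$ for some finite $S\subseteq T$ that is closed under taking parents.
    Each edge with index~$t$ contains $b_t$ or~$c_t$, so $H(T)[Y]=H(S)[Y]$.
    By Fact~\ref{fact:induced} we may therefore assume that $T$ is finite, with levels $T_0,\dots,T_N$, and show that $H(T)=(V,E)$ is Mengerian.

    Given $w\colon V\to\N$, consider the problem of minimising $wz$ over $z\in\mathbb R^V$ subject to
    \begin{equation}\label{eq:LP}
    \begin{aligned}
        z(e)&\geq1 &&\text{for } e\in E,\\
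        z(v)&\geq0 &&\text{for } v\in V\setminus\{c_t\colon t\in T\},\\
        -z(q_n)&\geq-1 &&\text{for } n\leq N.
    \end{aligned}
    \end{equation}
    Write this system as $Qz\geq d$.
    The vector $z\equiv1$ is a solution.
    Every solution is non-negative, since $z(c_t)\geq1-z(q_n)\geq0$ for $t\in T_n$.
    So the minimum is finite.

    Put $u_0=0$, and introduce new variables $u_1,\dots,u_{2N+2}$ and $\alpha_t,\beta_t,\gamma_t$ by setting, for $n\leq N$ and $t\in T_n$,
    \begin{gather*}
        z(p_n)=u_{2n+1}-u_{2n},\qquad z(q_n)=u_{2n+2}-u_{2n+1},\\
        z(a_t)=u_{2n+2}-\alpha_t,\qquad z(b_t)=\beta_t-u_{2n+1},\qquad z(c_t)=\gamma_t-z(q_n).
    \end{gather*}
    The matrix~$P$ of this substitution is integral and has an integral inverse.
    In the new variables,
    \[
        z(x_t)=\beta_t-\alpha_{t^-},\qquad
        z(h_t)=\beta_t-\alpha_t+\gamma_t,\qquad
        z(y_t)=\gamma_t,
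    \]
    where $\alpha_{t^-}$ is omitted if $t\in T_0$.

    We claim that $QP$ is totally unimodular.
    If we delete the rows of the edges~$y_t$ and the columns of the variables~$\gamma_t$, then what remains is as in Fact~\ref{fact:TU}\ref{TU1}.
    Next restore the columns of the~$\gamma_t$.
    Each is a unit vector, with its~$1$ in the row of~$h_t$.
    Finally restore the rows of the~$y_t$, which are unit vectors as well.
    The claim follows from Fact~\ref{fact:TU}\ref{TU2}.

    Apply Fact~\ref{fact:HK} to $QP$, $d$ and~$wP$, and substitute back.
    We obtain an integral solution~$z$ of~\eqref{eq:LP} and an integral $\pi\geq0$ with $\pi Q=w$ and $\pi d=wz$.
    Let $\lambda_e$ and~$\mu_n$ be the entries of~$\pi$ that belong to the first and third lines of~\eqref{eq:LP}.
    Then
    \[
        \sum_{e\in E}\lambda_e-\sum_{n\leq N}\mu_n=wz,
        \qquad
        \sum_{e\ni q_n}\lambda_e\leq w(q_n)+\mu_n,
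    \]
    and $\sum_{e\ni v}\lambda_e\leq w(v)$ for every vertex~$v$ other than the~$q_n$.

    Take $\lambda_e$ copies of each edge~$e$.
    By discarding at most $\mu_n$ edges through~$q_n$ for each~$n$, we obtain a $w$-packing of size at least~$wz$.
    As $z$ is integral and non-negative, its support~$A$ is a cover with $w(A)\leq wz$.
    So this packing and this cover attain equality.
\end{proof}

\subsection{The main lemmas}
For the rest of this section, let $T$ be a rooted forest with infinitely many levels.

Call a fractional matching~$\lambda$ of $H(T)$ \emph{saturated} if every edge~$h_t$ contains a vertex of load~$1$.
Every inclusion-wise maximal matching is saturated.
So is the first member of any fractional optimal pair $(\lambda,z)$, because $z$ is positive somewhere on~$h_t$.

Let $\lambda$ be saturated and put $k_t=1-\lambda(h_t)$.
The loads at $b_t$, $c_t$ and~$a_t$ are at most~$1$, and one of them equals~$1$.
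Therefore
\begin{equation}\label{eq:k}
    k_t=\max\Bigl\{\lambda(x_t),\ \lambda(y_t),\ \sum_{s^-=t}\lambda(x_s)\Bigr\}.
\end{equation}
For each~$n$ let
\[
    \xi_n=\sum_{t\in T_n}\lambda(x_t),\qquad
    \eta_n=\sum_{t\in T_n}\lambda(y_t),\qquad
    \kappa_n=\sum_{t\in T_n}k_t.
\]
Here $\xi_n$ and~$\eta_n$ are the loads at $p_n$ and~$q_n$, so they are at most~$1$.
By~\eqref{eq:k} we have $\max\{\xi_n,\eta_n\}\leq\kappa_n\leq3$.

The \emph{defect} of~$\lambda$ at level~$n$ is
\[
    \varepsilon_n=1+\kappa_n-\xi_n-\eta_n.
\]
It can be written as $(1-\xi_n)+(\kappa_n-\eta_n)$ and as $(1-\eta_n)+(\kappa_n-\xi_n)$, with all four terms non-negative.
In particular,
\begin{equation}\label{eq:defect}
    0\leq1-\xi_n\leq\varepsilon_n
    \qquad\text{and}\qquad
    0\leq\kappa_n-\xi_n\leq\varepsilon_n.
\end{equation}

Our first lemma says that defects can be recovered by switching to a long path.

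\begin{lemma}\label{lem:switch}
    Let $\lambda$ be saturated and suppose that $\sum_{n\leq N}\varepsilon_n>1$ for some~$N$.
    Then some fractional matching~$\lambda'$ improves~$\lambda$.
    If $\lambda$ is a matching, then $\lambda'$ can be chosen to be a matching.
\end{lemma}

\begin{proof}
    Choose $t_N\in T_N$ and define $t_{N-1},\dots,t_0$ by $t_n=t_{n+1}^-$.
    For $n\leq N$ and $t\in T_n$ put
    \[
        \bigl(\lambda'(x_t),\lambda'(y_t),\lambda'(h_t)\bigr)=
        \begin{cases}
            (1,1,0)&\text{if } t=t_n,\\
            (0,0,1)&\text{otherwise.}
        \end{cases}
    \]
    Put $\lambda'(x_t)=0$ for $t\in T_{N+1}$, and let $\lambda'$ agree with~$\lambda$ on all remaining edges.

    The edges given value~$1$ on the levels up to~$N$ are pairwise disjoint.
    The only edges of later levels that can meet them are the~$x_t$ with $t\in T_{N+1}$.
    So $\lambda'$ is a fractional matching, and it is integral if $\lambda$~is.

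    Since each~$\kappa_n$ is finite, $\lambda'-\lambda$ is absolutely summable.
    On a level $n\leq N$, its sums over the edges $x_t$, $y_t$ and~$h_t$ are $1-\xi_n$, $1-\eta_n$ and $\kappa_n-1$, respectively.
    These add up to~$\varepsilon_n$.
    Hence
    \begin{equation}\label{eq:gain}
        \sum_{e}\bigl(\lambda'(e)-\lambda(e)\bigr)=\sum_{n\leq N}\varepsilon_n-\xi_{N+1},
    \end{equation}
    which is positive.
\end{proof}

Conversely, a fractional matching with finite total defect has to follow a branch.

\begin{lemma}\label{lem:branch}
    If $H(T)$ has a saturated fractional matching~$\lambda$ with $\sum_{n\in\N}\varepsilon_n<\infty$, then $T$ has a branch.
\end{lemma}

\begin{proof}
    For $U\subseteq T$ write $X(U)=\sum_{t\in U}\lambda(x_t)$.
    Choose $m$ with $\sum_{n\geq m}\varepsilon_n<1/4$.
    As each $X(T_n)$ is finite, we can also choose finite sets $F_n\subseteq T_n$ with $\sum_{n\geq m}X(T_n\setminus F_n)<1/4$.

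    Define $G_m=F_m$ and $G_{n+1}=\{s\in F_{n+1}\colon s^-\in G_n\}$ for $n\geq m$, and let $B_n=T_n\setminus G_n$.
    Every node of~$B_{n+1}$ lies outside~$F_{n+1}$ or has its parent in~$B_n$.
    By~\eqref{eq:k} and~\eqref{eq:defect},
    \begin{align*}
        X(B_{n+1})
        &\leq X(T_{n+1}\setminus F_{n+1})+\sum_{t\in B_n}k_t\\
        &\leq X(T_{n+1}\setminus F_{n+1})+X(B_n)+\sum_{t\in T_n}\bigl(k_t-\lambda(x_t)\bigr)\\
        &\leq X(T_{n+1}\setminus F_{n+1})+X(B_n)+\varepsilon_n.
    \end{align*}
    Summing these inequalities shows that $X(B_n)<1/2$ for all $n\geq m$.
    On the other hand, $X(T_n)=\xi_n\geq1-\varepsilon_n>3/4$.

    Thus all the finite sets~$G_n$ are non-empty, and every node of~$G_{n+1}$ has its parent in~$G_n$.
    K\"onig's infinity lemma yields nodes $t_n\in G_n$ with $t_{n+1}^-=t_n$ for all $n\geq m$.
    Together with the ancestors of~$t_m$ they form a branch.
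\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{thm}\label{thm:equiv}
    For a rooted forest~$T$ with infinitely many levels, the following are equivalent:
    \begin{enumerate}[label=(\roman*)]
        \item\label{e1} $T$ has a branch;
        \item\label{e2} $H(T)$ has the K\"onig property;
        \item\label{e3} $H(T)$ has a strongly maximal matching;
        \item\label{e4} $H(T)$ has a fractional optimal pair.
    \end{enumerate}
\end{thm}

\begin{proof}
    Suppose that $(t_n\colon n\in\N)$ is a branch.
    Let $M$ consist of all edges $x_{t_n}$ and~$y_{t_n}$, together with the edges~$h_t$ for the nodes~$t$ off the branch.
    Then $M$ is a matching.
    The set
    \[
        A=\{p_n\colon n\in\N\}\cup\{c_t\colon t\in T\}
    \]
    meets every edge of $H(T)$ exactly once and is contained in $\bigcup M$.
    So \ref{e1} implies~\ref{e2}.

    Clearly \ref{e2} implies~\ref{e4}.
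    To see that it implies~\ref{e3}, let $(M,A)$ be an optimal pair and $M'$ a matching.
    Each edge of $M'\setminus M$ contains a vertex of~$A$, and this vertex lies in an edge of $M\setminus M'$.
    This defines an injection from $M'\setminus M$ to $M\setminus M'$.

    Finally, let $\lambda$ be a strongly maximal matching or the first member of a fractional optimal pair.
    In both cases $\lambda$ is saturated.
    By Lemma~\ref{lem:switch}, combined in the second case with Fact~\ref{fact:slack}, its defects sum to at most~$1$.
    Lemma~\ref{lem:branch} now gives a branch.
    So each of \ref{e3} and~\ref{e4} implies~\ref{e1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $T^*$ be the rooted forest with levels
    \[
        T^*_n=\{(n,r)\colon r\in\N,\ r\geq n\}
    \]
    in which $(n+1,r)^-=(n,r)$.
    It consists of one path of each finite length, so it has infinitely many levels and no branch.
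    No node has two children, so $H(T^*)$ is linear.
    By Lemma~\ref{lem:mengerian} and Theorem~\ref{thm:equiv}, $H(T^*)$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
    We regard a hypergraph on~$\N$ with edges of size at most~$3$ as a point of the Cantor space indexed by the possible edges.
    Those whose finite induced subhypergraphs are Mengerian form a closed subspace.
    Being an optimal pair is a Borel condition, so the K\"onig property is analytic.

    For a tree $S\subseteq\N^{<\N}$, consider the disjoint union $S\sqcup T^*$ as a rooted forest.
    By adding isolated vertices, view $H(S\sqcup T^*)$ as a hypergraph on the vertex set of $H(\N^{<\N}\sqcup T^*)$, which we identify with~$\N$.
    This hypergraph depends continuously on~$S$, and it lies in our subspace by Lemma~\ref{lem:mengerian}.
    By Theorem~\ref{thm:equiv} it has the K\"onig property exactly when $S$ has a branch.
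    The trees with a branch form a complete analytic set~\cite[Theorem~27.1]{Kechris}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
    Let $H'$ have the edges $x_t$ and $h'_t=\{a_t,b_t\}$ for $t\in T^*$, with weights $g(x_t)=2$ and $g(h'_t)=1$.

    Form an oriented tree from a directed ray $v_0v_1\dots$ whose arc $v_nv_{n+1}$ is named~$p_n$.
    For each $t\in T^*_n$, add a pendant arc~$a_t$ entering~$v_{n+1}$ and a pendant arc~$b_t$ leaving~$v_{n+1}$.
    Every edge of~$H'$ is the arc set of a directed path in this tree.
    So the incidence matrix of~$H'$ is totally unimodular by Fact~\ref{fact:TU}\ref{TU3}.

    Suppose that $M$ is a strongly $g$-maximal matching of~$H'$.
    Replace each $x_t\in M$ by the two edges $x_t,y_t$, and each $h'_t\in M$ by~$h_t$.
    This gives a matching~$\lambda$ of $H(T^*)$, which is saturated because $M$ is inclusion-wise maximal.
    By Lemma~\ref{lem:branch} there is an~$N$ with $\sum_{n\leq N}\varepsilon_n>2$.

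    Take $\lambda'$ as in the proof of Lemma~\ref{lem:switch}, and remove its edge~$y_t$ on level $N+1$ if it has one.
    The resulting matching contains $x_t$ exactly when it contains~$y_t$, so it arises from a matching~$M'$ of~$H'$ by the same replacement.
    Now $M'$ differs from~$M$ in finitely many edges, and by~\eqref{eq:gain}
    \[
        g(M'\setminus M)-g(M\setminus M')\geq\sum_{n\leq N}\varepsilon_n-2>0,
    \]
    a contradiction.
\end{proof}

\section{A positive result}\label{sec:positive}

For arboreal hypergraphs there is a notion of feasibility for which the recursion does not get stuck.
As for the shrinking spanning sets in~\cite{EGJKP}, it is finiteness, here of the edges, that preserves feasibility at limits.

\begin{proof}[Proof of Theorem~\ref{thm:arboreal}]
    Let $H=(V,E)$.
    In the compact space of all graphs on~$V$, being a forest is a closed condition.
    So is being connected on a given finite set.
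    Hence, by the hypothesis and compactness, there is a forest on~$V$ in which every $e\in E$ induces a subtree.

    Choose a root in each component of this forest, and write $u\leq v$ if $u$ lies on the path from a root to~$v$.
    Every $e\in E$ has a least vertex~$r(e)$.
    If $e,f\in E$ meet, then $r(e)$ and $r(f)$ are comparable, and
    \begin{equation}\label{eq:tree}
        r(e)\leq r(f)\quad\text{implies}\quad r(f)\in e.
    \end{equation}

    Given $S\subseteq V$, call an edge~$e$ \emph{$S$-blocked} if there is an edge~$f$ with $r(f)>r(e)$ and $f\cap S\subseteq e$.
    A blocked edge stays blocked when $S$ shrinks.
    Call $S$ \emph{feasible} if
    \begin{enumerate}[label=(\arabic*)]
        \item\label{f1} $S$ is a cover, and
        \item\label{f2} every edge~$e$ with $r(e)\notin S$ is $S$-blocked.
    \end{enumerate}
    The set~$V$ is feasible.
    The intersection of a non-empty chain of feasible sets satisfies~\ref{f1} because edges are finite, and it satisfies~\ref{f2} because blocked edges stay blocked.
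    By Zorn's lemma there is a minimal feasible set~$S$.

    \begin{clm}
        For every $v\in S$ there is an edge~$e_v$ with $r(e_v)=v$ that is not $S$-blocked.
    \end{clm}

    \begin{proof}
        Suppose that this fails for some $v\in S$.
        Then $S\setminus\{v\}$ satisfies~\ref{f2}, so by minimality it is not a cover.
        Among the edges~$e$ with $e\cap S=\{v\}$, choose one for which $r(e)$ is largest.
        This is possible because $r(e)\leq v$ for all of them.

        Either $r(e)=v$ or $r(e)\notin S$, and in both cases $e$ is $S$-blocked.
        So some edge~$f$ has $r(f)>r(e)$ and $f\cap S\subseteq\{v\}$.
        Since $S$ is a cover we have $f\cap S=\{v\}$, contrary to the choice of~$e$.
    \end{proof}

    Define $A\subseteq S$ by recursion on the distance from the roots: a vertex $v\in S$ belongs to~$A$ unless $v\in e_u$ for some $u\in A$ with $u<v$.
    By~\eqref{eq:tree}, the edges~$e_v$ with $v\in A$ are pairwise disjoint.
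    They therefore form a matching~$M$, and $A$ consists of exactly one vertex from each edge of~$M$.

    Suppose for a contradiction that some edge~$f$ avoids~$A$.
    The set $f\cap S$ is non-empty, and by construction each of its vertices lies in some~$e_u$ with $u\in A$.
    For any such~$u$ we have $u\notin f$, so \eqref{eq:tree} gives first $u<r(f)$ and then $r(f)\in e_u$.
    As $M$ is a matching, the same~$u$ serves all vertices of $f\cap S$.
    But then $f$ shows that $e_u$ is $S$-blocked, which contradicts the choice of~$e_u$.
    Hence $A$ is a cover, and $(M,A)$ is an optimal pair.
\end{proof}

\end{document}
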